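\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{conj}[equation]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\nsubsection}{
 \par\refstepcounter{equation}\medskip\noindent{\bf\theequation. }}

\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\oL}{\overline{L}}

\newcommand{\Spec}{\operatorname{Spec}}
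\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\ged}{\operatorname{ged}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title[Specialization and genericity]{Specialization of essential
dimension and the genericity conjecture for algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{14D23, 14L24, 14L30, 11E72}

\keywords{Essential dimension, algebraic stack, genericity theorem,
unipotent radical, Levi subgroup, gerbe, Bruhat--Tits building}

\begin{abstract}
Let $\cX$ be an algebraic stack with separated diagonal and affine
stabilizers over a field of characteristic zero. We show that when an
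object of $\cX$ is specialized along a valuation, its essential
dimension goes up by at most the dimension of the unipotent radical of
the automorphism group of the special fiber.

If $\cX$ is smooth and irreducible, it follows that every object $\xi$
satisfies $\ed(\xi) \le \ged(\cX) + \dim R_u(\Aut \xi)$, where $\ged$
is the generic essential dimension. This proves a conjecture of
Reichstein and Vistoli. It also removes their assumption that $\cX$ is
generically Deligne--Mumford. The inequality is sharp. We apply it to
singular curves, Fano varieties and representations of quivers.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout this paper $k$ is a field of characteristic zero. Our main
result is the following theorem. Its proof occupies
Sections~\ref{sect.reductions}--\ref{sect.generic}.

\begin{thm} \label{thm.spec}
Let $\cX$ be an algebraic stack, locally of finite type over $k$.
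Assume that

\smallskip
(a) the diagonal of $\cX$ is quasi-compact and separated, and

\smallskip
(b) every object of $\cX$ over a field has an affine automorphism group.

\smallskip
\noindent
Let $R$ be a valuation ring containing $k$, with fraction field $K$ and
residue field $L$. Then for every $\xi \in \cX(R)$,
\[ \ed(\xi_L) \le \ed(\xi_K) + \dim R_u(\Aut \xi_L) \, . \]
\end{thm}

Here $R_u$ denotes the unipotent radical. For a field extension $L/k$,
the {\em essential dimension} $\ed(\xi)$ of $\xi \in \cX(L)$ is the
least value of $\trdeg_k(L_0)$ over the fields $k \subset L_0 \subset L$
to which $\xi$ descends. The supremum of $\ed(\xi)$ over all $L$ and
$\xi$ is denoted by $\ed(\cX)$. We shall abbreviate
\[ u(\xi) = \dim R_u(\Aut \xi) \, . \]
Conditions (a) and (b) hold whenever the diagonal of $\cX$ is
quasi-affine. Note that $\cX$ is allowed to be singular or reducible.

Our reason for proving Theorem~\ref{thm.spec} is the genericity problem.
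If $\cX$ is irreducible, its {\em generic essential dimension}
$\ged(\cX)$ is the supremum of $\ed(\xi)$ over those
$\xi \colon \Spec L \to \cX$ whose image is the generic point. This
number depends only on a single gerbe over a field, and it is much
easier to compute than $\ed(\cX)$. One would like to know to what
extent it controls the other objects of $\cX$.

The genericity theorem of Brosnan, Reichstein and Vistoli~\cite{brv}
gives $\ed(\cX) = \ged(\cX)$ for smooth tame Deligne--Mumford stacks.
It is the main step in their computation of the essential dimension of
the moduli stacks of curves. Bresciani and Vistoli~\cite{bv} extended it
to tame stacks, whose stabilizers are still finite. For infinite
stabilizers the equality can fail.

Reichstein and Vistoli~\cite{rv} call a stack {\em amenable} if it is
smooth and integral, has quasi-affine diagonal, and has a dense open
substack which is Deligne--Mumford. They proved that
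$\ed(\xi) \le \ged(\cX)$ if $\cX$ is amenable and $\Aut \xi$ is
reductive, and used this to compute the essential dimension of forms and
of hypersurfaces. For the remaining objects they proposed the following
bound.

\begin{conj}[Reichstein--Vistoli~\cite{rv}] \label{conj.rv}
If $\cX$ is an amenable stack over $k$, then
$\ed(\xi) \le \ged(\cX) + u(\xi)$ for every field extension $L/k$ and
every $\xi \in \cX(L)$.
\end{conj}

We will deduce this conjecture from Theorem~\ref{thm.spec}, with no
restriction on the generic stabilizer.

\begin{thm} \label{thm.gen}
Let $\cX$ be a smooth irreducible algebraic stack over $k$, satisfying
conditions (a) and (b) of Theorem~\ref{thm.spec}. Then
\[ \ed(\xi) \le \ged(\cX) + u(\xi) \]
for every field extension $L/k$ and every $\xi \in \cX(L)$. In
particular, Conjecture~\ref{conj.rv} is true.
\end{thm}

Theorem~\ref{thm.gen} goes beyond~\cite{rv} even when $u(\xi) = 0$. For
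example, stacks of non-zero modules or sheaves are never amenable,
because scalars act on every object.

\begin{cor} \label{cor.gen}
Let $\cX$ be as in Theorem~\ref{thm.gen}, and suppose that all of its
stabilizers are reductive. Then $\ed(\cX) = \ed(\cU) = \ged(\cX)$ for
every non-empty open substack $\cU \subset \cX$.
\qed
\end{cor}

The proof of Theorem~\ref{thm.spec} has two parts. First we reduce the
structure group of the residual gerbe at $\xi_L$ to a Levi subgroup. The
local structure theorem of Alper, Hall, Halpern-Leistner and
Rydh~\cite{ahhr} extends this reduction to a smooth morphism
$[Z/\GL_n] \to \cX$, with $Z$ affine. Its relative dimension is
$u(\xi_L)$, and this accounts for the correction term.

The second part concerns points of $Z$ with closed orbit. A small field
of definition for the generic fiber need not carry any integral model.
We show that it acquires one after a root of a uniformizer is extracted,
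and that the special fiber of this model can be taken to be the given
one. Passing from the generic to the special fiber by restricting a
valuation to a field of definition is the strategy of~\cite{brv}. For
torsors, the behavior of essential dimension under specialization was
studied by Reichstein and Scavia~\cite{rs}.

In Section~\ref{sect.examples} we show that equality can hold in
Theorem~\ref{thm.gen} for every value of $u(\xi)$, and that the diagonal
has to be separated. We also spell out the theorem for several moduli
problems. Our arguments use characteristic zero in several places, and
we make no claim in positive characteristic.

\section{Preliminaries on reductions of vectors}
\label{sect.reductions}

Let $E = k^n$ and $G = \GL(E)$. In this section $V$ denotes a finite
direct sum of representations of the form
$E^{\otimes a} \otimes (E^*)^{\otimes b}$. Every finite-dimensional
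representation of $G$ is a direct summand of such a $V$. Hence every
affine $G$-scheme of finite type is a closed $G$-stable subscheme of
such a $V$. We shall call $v \in V(L)$ {\em polystable} if the orbit
$G(\oL) \cdot v$ is closed in $V(\oL)$.

Let $R \supset k$ be a discrete valuation ring with fraction field $K$
and residue field $L$, and let $z \in V(K)$. A {\em reduction of $z$
over $R$} is the image in $V(L)$ of a vector $gz \in V(R)$, where
$g \in G(K)$. If $z$ lies in a closed $G$-stable subscheme of $V$, then
so does every reduction of $z$. Our first goal is the following
proposition.

\begin{prop} \label{prop.descent}
Let $k \subset L_0 \subset L$ be fields and $z \in V(L_0((t)))$. Suppose
that $v \in V(L)$ is a polystable reduction of $z$ over $L[[t]]$. Then
the orbit $G(L) \cdot v$ contains a point of $V(L_0)$.
\end{prop}

We start with a uniqueness statement.

\begin{lem} \label{lem.unique}
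Any two polystable reductions of $z \in V(K)$ over $R$ lie in the same
$G(L)$-orbit.
\end{lem}

\begin{proof}
First let $v \in V(L)$ be polystable, and let $\lambda$ be a cocharacter
of $G$ over $L$ such that $v' = \lim_{s \to 0} \lambda(s) v$ exists. We
claim that $v' \in G(L) \cdot v$. Since the orbit is closed,
$v' \in G(\oL) \cdot v$. By~\cite[Theorem 3.3]{bmrt} this implies
$v' \in U(\oL) \cdot v$, where $U$ is the unipotent radical of the
parabolic subgroup defined by $\lambda$. The elements of $U$ taking $v$
to $v'$ therefore form a torsor under the stabilizer of $v$ in $U$. A
torsor under a unipotent group in characteristic zero has a rational
point, and the claim follows.

Now let $z_0, z_1 \in V(R)$ lie in $G(K) \cdot z$ and have polystable
images $v_0, v_1 \in V(L)$. We may translate each of them by $G(R)$. By
the Cartan decomposition we may thus assume that
$z_0 = \lambda(\pi) z_1$, where $\pi$ is a uniformizer and $\lambda$ is
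a diagonal cocharacter. The components of $\lambda$-weight $i$ satisfy
$z_{0,i} = \pi^i z_{1,i}$. Hence $v_{1,i} = 0$ for $i < 0$,
$v_{0,i} = 0$ for $i > 0$, and $v_{0,0} = v_{1,0}$. In other words,
\[ \lim_{s \to 0} \lambda(s) v_1 = \lim_{s \to 0} \lambda(s)^{-1} v_0 \, . \]
By the claim, this common limit lies in $G(L) \cdot v_0$ and in
$G(L) \cdot v_1$.
\end{proof}

\nsubsection{\bf The space of norms.}
Let $K = L((t))$, and let $\cN(K)$ be the set of non-archimedean norms
on the $K$-vector space $E_K$. This is the extended Bruhat--Tits
building of $G$ over $K$; see~\cite{bt}. We recall the properties we
need.

Every norm is {\em split} by some basis $e_1, \dots, e_n$, that is, it
has the form
\[ \Bigl\| \sum x_i e_i \Bigr\| = \max_i |x_i| \, |t|^{a_i},
\qquad a = (a_1, \dots, a_n) \in \bbR^n . \]
The norms split by a fixed basis form an apartment, and any two norms
lie in a common apartment. The Euclidean metrics on the apartments make
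$\cN(K)$ a complete $\mathrm{CAT}(0)$ space. The group $G(K)$ acts on it
by isometries, and so does any group of automorphisms of the valued
field $K$. By the Bruhat--Tits fixed point theorem, a finite group of
isometries which preserves a non-empty closed convex subset fixes a
point of that subset; see~\cite[II.2.8]{bh}.

A norm $y \in \cN(K)$ induces norms on duals, tensor products and direct
sums, and hence a norm $\| \cdot \|_y$ on $V(K)$. For $z \in V(K)$ set
\[ C_K(z) = \{ y \in \cN(K) \; : \; \| z \|_y \le 1 \} \, . \]
A basis of $E_K$ gives a basis of $V(K)$ consisting of pure tensors.
Let $\chi_j \in \bbZ^n$ be their weights, and let $z_j$ be the
coordinates of $z$. The intersection of $C_K(z)$ with the corresponding
apartment is the rational polyhedron
\begin{equation} \label{e.polyhedron}
\{ a \in \bbR^n \; : \; \val(z_j) + \langle \chi_j, a \rangle \ge 0
\text{ for all } j \} \, .
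\end{equation}
Since any two points lie in an apartment, $C_K(z)$ is convex. For the
same reason $y \mapsto \log \| z \|_y$ is Lipschitz when $z \ne 0$, so
$C_K(z)$ is closed. If $z$ has a reduction over $L[[t]]$, then
$C_K(z) \ne \emptyset$. The next lemma is a partial converse.

\begin{lem} \label{lem.root}
Let $K = L((t))$ and $z \in V(K)$. If $C_K(z) \ne \emptyset$, then $z$
has a polystable reduction over $L[[t^{1/m}]]$ for some $m \ge 1$.
\end{lem}

\begin{proof}
For some basis $e_1, \dots, e_n$ the polyhedron~\eqref{e.polyhedron} is
non-empty, so it contains a point $a \in \bbQ^n$. Let $d$ be a common
denominator of the $a_i$, and put $\tau = t^{1/d}$. With respect to the
basis $t^{-a_i} e_i$, the coordinates of $z$ are
$t^{\langle \chi_j, a \rangle} z_j \in L[[\tau]]$. After translating $z$
by an element of $G(L((\tau)))$, we may thus write
\[ z = v_1 + \tau w, \qquad v_1 \in V(L), \quad w \in V(L[[\tau]]) \, . \]

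The closure of the orbit of $v_1$ contains a unique closed orbit, which
is defined over $L$. Since $L$ is perfect, Kempf's
theorem~\cite[\S 4]{kempf} gives a cocharacter $\lambda$, defined over
$L$, such that $v = \lim_{s \to 0} \lambda(s) v_1$ exists and lies in
this closed orbit. Let $N$ exceed the absolute values of the weights of
$\lambda$ on $V$, and put $s = \tau^{1/N}$. Then
\[ \lambda(s) z = \lambda(s) v_1 + s^N \lambda(s) w \]
belongs to $V(L[[s]])$ and reduces to $v$.
\end{proof}

\begin{lem} \label{lem.galois}
Let $k \subset L_0 \subset L$ be fields, $K_0 = L_0((t))$ and
$z \in V(K_0)$. If $z$ has a reduction over $L[[t]]$, then
$C_{K_0}(z) \ne \emptyset$.
\end{lem}

\begin{proof}
Choose $g \in G(L((t)))$ with $gz \in V(L[[t]])$. Every matrix
sufficiently close to $g$ lies in $G(L[[t]]) \cdot g$, so we may assume
that the entries of $g$ are Laurent polynomials. Let $B \subset L$ be
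the $L_0$-algebra generated by their coefficients and by the inverse of
the lowest non-zero coefficient of $\det(g)$. Then $g \in G(B((t)))$ and
$gz \in V(B[[t]])$.

By the Nullstellensatz there is an $L_0$-homomorphism $B \to L_1$, where
$L_1/L_0$ is a finite Galois extension. Applying it to $g$, we see that
$z$ has a reduction over $L_1[[t]]$. Put $K_1 = L_1((t))$ and
$\Gamma = \Gal(L_1/L_0)$. The set $C_{K_1}(z)$ is non-empty, closed,
convex and $\Gamma$-stable. It therefore contains a $\Gamma$-invariant
norm $y$.

Let $y_0$ be the restriction of $y$ to $E_{K_0}$. Each ball
$\{ x : \| x \|_y \le r \}$ is an $L_1$-vector space with a semilinear
action of $\Gamma$. By Galois descent it is spanned over $L_1$ by its
invariants, and these form the ball of radius $r$ for $y_0$. Hence a
basis of $E_{K_0}$ which splits $y_0$ also splits $y$. Computing in this
basis, we obtain $\| z \|_{y_0} = \| z \|_y \le 1$.
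\end{proof}

{\em Proof of Proposition~\ref{prop.descent}:}
By Lemmas~\ref{lem.galois} and~\ref{lem.root}, $z$ has a polystable
reduction $v' \in V(L_0)$ over $L_0[[t^{1/m}]]$ for some $m$. Both $v$
and $v'$ are reductions of $z$ over $L[[t^{1/m}]]$, a ring whose residue
field is still $L$. Lemma~\ref{lem.unique} now gives
$v' \in G(L) \cdot v$.
\qed

\smallskip
We will also need to know that automorphisms cannot disappear in a
polystable limit.

\begin{lem} \label{lem.inertia}
Let $Z \subset V$ be a closed $G$-stable subscheme. Let
$N \subset Z \times G$ be a closed subgroup scheme of the stabilizer
group scheme of $Z$, stable under the action
$g \cdot (v, h) = (gv, ghg^{-1})$. Let $K = L((t))$, and suppose that
$z \in Z(L[[t]])$ has polystable image $\overline{z} \in Z(L)$. If the
fiber $N_{\overline{z}}$ is trivial, then so is the fiber $N_{z_K}$.
\end{lem}

\begin{proof}
Semicontinuity of fiber dimension along the identity section shows that
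$N_{z_K}$ is finite. Suppose that it is non-trivial. After replacing $K$
by a finite extension, which is again a field of Laurent series, we may
assume that it has a $K$-point $h$ of order $d > 1$.

Since $h$ fixes $z$, it preserves the non-empty set $C_K(z)$. Hence it
fixes a norm $y \in C_K(z)$. The norm induced by $y$ on
$\End(E_K) = E_K \otimes E_K^*$ is the operator norm, so
$\| h \|_y = 1$. Thus $y \in C_K(z, h)$, where we view $(z, h)$ as a
$K$-point of $V' = V \oplus \End(E)$.

The subset
\[ N' = \{ (v, a) \in N \; : \; a^d = 1, \ a \ne 1 \} \]
is closed and $G$-stable in $V'$, because $1$ is an isolated solution of
$a^d = 1$ in $\End(E)$. By Lemma~\ref{lem.root}, $(z, h)$ has a
polystable reduction $(v, a) \in N'(L)$ over some $L[[t^{1/m}]]$.
Intersecting its orbit with $V \times \{ a \}$, we see that the orbit of
$v$ under the centralizer of $a$ is closed. The same is then true for
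the normalizer of $\langle a \rangle$, in which the centralizer has
finite index.

We now use Luna's criterion~\cite{luna}: if a reductive subgroup
$H \subset G$ fixes $v$, then $G \cdot v$ is closed if and only if
$N_G(H) \cdot v$ is closed. It shows that $v$ is polystable. Since $v$
is a reduction of $z$, Lemma~\ref{lem.unique} gives
$v \in G(L) \cdot \overline{z}$. Hence $N_v$ is trivial. But it contains
$a \ne 1$, a contradiction.
\end{proof}

\begin{remark} \label{rem.credit}
These lemmas have counterparts in the theory of good moduli spaces.
Lemma~\ref{lem.unique} is a form of S-completeness in the sense of
Alper, Halpern-Leistner and Heinloth~\cite{ahh}. Lemmas~\ref{lem.root}
and~\ref{lem.galois} are closely related to the root stack valuative
criterion of Bejleri, Inchiostro and Satriano~\cite{bis}.
Lemma~\ref{lem.inertia} is a variant of a representability criterion of
Alper, Hall and Rydh~\cite{ahr2}. We have given direct proofs of the
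statements in the form in which we use them.
\end{remark}

\section{Levi neighborhoods}
\label{sect.levi}

From now on $\cX$ is a stack as in Theorem~\ref{thm.spec}. Every point
$x \in |\cX|$ has a {\em residual gerbe} $\cG_x \to \cX$. It is a gerbe
of finite type over a field, called the residue field of $x$, and every
field-valued point of $\cX$ lying over $x$ factors through it;
see~\cite[Chapter 11]{lmb}.

We will use the local structure theorem at a point which need not be
closed. It is due to Alper, Hall, Halpern-Leistner and
Rydh~\cite{ahhr} and builds on~\cite{ahr1, ahr2}. In characteristic
zero it reads as follows.

\begin{thm}[\cite{ahhr}] \label{thm.local}
Let $x \in |\cX|$, and let $f_0 \colon \cW_0 \to \cG_x$ be a smooth
morphism, where $\cW_0 \simeq [\Spec A_0 / \GL_m]$. Then there exist a
stack $\cW = [\Spec A / \GL_n]$ and a smooth morphism
$f \colon \cW \to \cX$ whose base change to $\cG_x$ is isomorphic to
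$f_0$.
\end{thm}

The stabilizer at $x$ is not required to be reductive here. The next
lemma supplies the morphism $f_0$. It is important for us that no
extension of the residue field is needed.

\begin{lem} \label{lem.levi}
Let $\cG$ be a gerbe of finite type with affine stabilizers over a field
$\kappa$ of characteristic zero. Then there exist a gerbe
$\cH \simeq [\Spec A_0/\GL_m]$ over $\kappa$ and a $\kappa$-morphism
$\sigma \colon \cH \to \cG$ with the following property. For every field
extension $L/\kappa$ and every $\xi \in \cG(L)$, the fiber of $\sigma$
over $\xi$ is a torsor under $R_u(\Aut \xi)$.

In particular, $\sigma$ is representable and smooth of relative
dimension $u(\xi)$, and $\xi$ lifts to $\cH(L)$.
\end{lem}

\begin{proof}
The unipotent radical of an affine algebraic group and the terms of its
derived series are characteristic subgroups, compatible with field
extensions. They therefore define smooth normal subgroups
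\[ U_1 \supset U_2 \supset \dots \supset U_r = 1 \]
of the inertia of $\cG$, where $U_1$ is the unipotent radical. Let
$\cG_i$ be the rigidification of $\cG$ along $U_i$;
see~\cite[Appendix A]{aov}. We obtain a tower of gerbes over $\kappa$,
\[ \cG = \cG_r \lra \cG_{r-1} \lra \dots \lra \cG_1 \, . \]
Put $\cH = \cG_1$. Its stabilizers are reductive.

Choose a finite extension $\kappa'/\kappa$ such that
$\cH_{\kappa'} \simeq BH$. Push a faithful representation of $H$ forward
along the finite \'etale morphism $\cH_{\kappa'} \to \cH$. This gives a
vector bundle on $\cH$, of rank $m$ say, on which the stabilizers act
faithfully. Its frame bundle becomes $\GL_m/H$ over $\kappa'$, so it is
affine because $H$ is reductive. Hence
$\cH \simeq [\Spec A_0/\GL_m]$. Since $\GL_m$ is linearly reductive,
quasi-coherent sheaves on $\cH$ have no higher cohomology.

We now lift the identity $\cH \to \cG_1$ along the tower. The
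exponential map identifies the commutative unipotent group $U_i/U_{i+1}$
with its Lie algebra. Thus $\cG_{i+1} \to \cG_i$ is a gerbe banded by a
vector bundle $\mathcal{V}_i$ on $\cG_i$. The obstruction to lifting a
morphism $\sigma_i \colon \cH \to \cG_i$ to $\cG_{i+1}$ lies in
$H^2(\cH, \sigma_i^* \mathcal{V}_i) = 0$. After $r - 1$ steps we obtain
a section $\sigma \colon \cH \to \cG$ of $\cG \to \cH$.

The group $\Aut \xi$ acts on the fiber of $\sigma$ over $\xi$. Over
$\oL$ this fiber is $(\Aut \xi)/H'$, where $H'$ is a subgroup mapping
isomorphically onto $\Aut \xi/R_u(\Aut \xi)$. So it is a torsor under
$R_u(\Aut \xi)$, and consequently it has an $L$-point.
\end{proof}

\begin{prop} \label{prop.nbhd}
Let $L/k$ be a field extension and $\xi \in \cX(L)$. Then there exist an
affine $k$-scheme $Z$ of finite type with an action of $G = \GL_n$, a
smooth morphism $f \colon [Z/G] \to \cX$, and a point $v \in Z(L)$ with
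$f(v) \simeq \xi$, such that

\smallskip
(i) $f$ has relative dimension $u(\xi)$ at $v$,

\smallskip
(ii) the homomorphism from the stabilizer of $v$ to $\Aut \xi$ is
injective, and

\smallskip
(iii) $v$ is polystable.
\end{prop}

\begin{proof}
Let $x \in |\cX|$ be the image of $\xi$, and let $\cX_0$ be its closure
with the reduced structure. A dense open substack of $\cX_0$ is a gerbe;
see~\cite[Chapter 11]{lmb}. After replacing $\cX$ by an open
neighborhood of $x$, we may thus assume that $\cX_0$ is a gerbe over an
integral affine scheme $M$. If $\kappa$ is the function field of $M$,
then $\cG_x = \cX_0 \times_M \Spec \kappa$.

Apply Theorem~\ref{thm.local} to the morphism
$\sigma \colon \cH \to \cG_x$ of Lemma~\ref{lem.levi}. We obtain a smooth
morphism $f \colon [Z/G] \to \cX$ with $Z$ affine, whose base change to
$\cG_x$ is $\sigma$. Being smooth over $\cX$, the affine scheme $Z$ is of
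finite type over $k$. The object $\xi$ lifts to $\cH(L)$, and then, by
Hilbert's Theorem 90, to a point $v \in Z(L)$. Properties (i) and (ii)
follow from the corresponding properties of $\sigma$.

To prove (iii), consider the closed subscheme
$Z_0 = Z \times_{\cX} \cX_0$ of $Z$ and the $G$-invariant morphism
$\phi \colon Z_0 \to M$. Its generic fiber $Z_{\kappa}$ satisfies
$[Z_{\kappa}/G] \simeq \cH$. Since $\cH$ is a gerbe over $\kappa$, the
scheme $Z_{\kappa}$ is geometrically a single orbit. The fiber of
\[ \phi_{\oL} \colon Z_0 \times_k \oL \lra M \times_k \oL \]
through $v$ is $Z_{\kappa} \times_{\kappa} \oL$. Hence the orbit of $v$
equals this fiber, and it is closed in $Z \times_k \oL$.
\end{proof}

\section{Proof of Theorem~\ref{thm.spec} for discrete valuation rings}
\label{sect.dvr}

Let $R$ be a discrete valuation ring containing $k$, let
$\xi \in \cX(R)$, and put $u = u(\xi_L)$. Passing to the completion of
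$R$ does not change $\xi_L$ and does not increase $\ed(\xi_K)$. So we may
assume that $R$ is complete. Recall that in residue characteristic zero
every subfield of a complete discrete valuation ring is contained in a
coefficient field; see~\cite[II.4]{serre}.

Choose $f \colon \cW = [Z/G] \to \cX$ and $v \in Z(L)$ as in
Proposition~\ref{prop.nbhd}, applied to $\xi_L$. Embed $Z$ in a
representation $V$ as in Section~\ref{sect.reductions}. We proceed in
three steps.

\smallskip
{\it Step $1$: Lifting $\xi$.} The quasi-separated algebraic space
$Z \times_{\cX} \Spec R$ is smooth over $R$, and $v$ defines an
$L$-point of it. By Hensel's lemma this point extends to a section. We
obtain $z \in Z(R)$ such that $f(z) \simeq \xi$ and the image of $z$ in
$Z(L)$ is $v$.

The relative dimension of a smooth morphism is locally constant. Hence
$f$ has relative dimension $u$ at $z_K$. Let $N$ be the kernel of the
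homomorphism from the stabilizer group scheme of $Z$ to the pull-back of
the inertia of $\cX$. It is stable under conjugation, and it is closed
because the diagonal of $\cX$ is separated. By
Proposition~\ref{prop.nbhd}, $v$ is polystable and $N_v$ is trivial.
Lemma~\ref{lem.inertia} shows that $N_{z_K}$ is trivial as well.

\smallskip
{\it Step $2$: Descending the generic fiber of the lift.} Choose a field
$k \subset F_1 \subset K$ with $\trdeg_k(F_1) = \ed(\xi_K)$ and an object
$\eta \in \cX(F_1)$ with $\eta_K \simeq \xi_K$. The stack
\[ \cY = \cW \times_{\cX, \eta} \Spec F_1 \]
is smooth and quasi-separated over $F_1$. The point $z_K$, together with
an isomorphism $f(z_K) \simeq \eta_K$, defines $y \in \cY(K)$. By
Step~1, $y$ has trivial automorphism group and $\cY$ has dimension $u$
at $y$.

The residual gerbe at $y$ is therefore the spectrum of a field $F$, with
$F_1 \subset F \subset K$. A dense open part of the reduced closure of
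$y$ in $\cY$ is an algebraic space with function field $F$. Hence
$\trdeg_{F_1}(F) \le u$, that is,
\begin{equation} \label{e.trdeg}
\trdeg_k(F) \le \ed(\xi_K) + u \, .
\end{equation}
Since $y$ descends to $F$, so does the image of $z_K$ in $\cW(K)$. By
Hilbert's Theorem 90, this means that
\[ z' = g z \in Z(F) \quad \text{for some } g \in G(K) \, . \]
By construction, $v$ is a polystable reduction of $z'$ over $R$.

\smallskip
{\it Step $3$: Descending the special fiber.} We claim that one can
choose a coefficient field containing $k$ and a uniformizer $t$, and
thus an identification $R = L[[t]]$, in such a way that
\begin{equation} \label{e.L0}
F \subset L_0((t)) \quad \text{for a field } k \subset L_0 \subset L
\text{ with } \trdeg_k(L_0) \le \trdeg_k(F) \, .
\end{equation}

If the valuation is trivial on $F$, then $F \subset R$. We extend $F$ to
a coefficient field and take $L_0 = F$.

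Otherwise $F \cap R$ is a discrete valuation ring. Let $\pi$ be a
uniformizer of it, and let $F_0$ be its residue field. Then
$\trdeg_k(F_0) \le \trdeg_k(F) - 1$. The completion of $F \cap R$ is a
subring of $R$. We write it as $F_0[[\pi]]$, using a coefficient field
which contains $k$, and we extend $F_0$ to a coefficient field $L$ of
$R$. Let $e$ be the valuation of $\pi$ in $R$. Every unit of $R$ with
residue $1$ is an $e$th power, so we can choose $t$ such that
$\pi = c t^e$ with $c \in L^{\times}$. Put $L_0 = F_0(c)$. Then
$F \subset F_0((\pi)) \subset L_0((t))$, and~\eqref{e.L0} holds.

We can now apply Proposition~\ref{prop.descent} to
$z' \in V(L_0((t)))$. It yields a point $v_0 \in V(L_0)$ in
$G(L) \cdot v$. This point lies in $Z(L_0)$, and
$f(v_0)_L \simeq f(v) \simeq \xi_L$. Thus $\xi_L$ descends to $L_0$.
Combining~\eqref{e.L0} with~\eqref{e.trdeg}, we conclude that
\[ \ed(\xi_L) \le \trdeg_k(L_0) \le \ed(\xi_K) + u \, , \]
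as required.
\qed

\section{Proof of Theorems~\ref{thm.spec} and~\ref{thm.gen}}
\label{sect.generic}

Both theorems will follow from a statement about families over a smooth
base.

\begin{prop} \label{prop.family}
Let $S$ be a smooth integral $k$-scheme of finite type and
$\xi \in \cX(S)$. Then for every field extension $L/k$ and every
$s \in S(L)$,
\[ \ed(\xi_s) \le \ed(\xi_{k(S)}) + u(\xi_s) \, . \]
\end{prop}

\begin{proof}
After shrinking $S$ around $s$, choose an \'etale morphism
$(x_1, \dots, x_d) \colon S \to \bbA^d$. Choose series
$f_1, \dots, f_d \in t \, \bbQ[[t]]$ which are algebraically independent
over $\bbQ$. They remain algebraically independent over $L$, because $L$
and $\bbQ((t))$ are linearly disjoint over $\bbQ$ in $L((t))$.

By Hensel's lemma, $s$ lifts to a point of $S(L[[t]])$ with coordinates
$x_i(s) + f_i$. These coordinates are algebraically independent over
$k$, so the lift induces an embedding $k(S) \subset L((t))$. Applying
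Section~\ref{sect.dvr} to $R = L[[t]]$, we obtain
\[ \ed(\xi_s) \le \ed(\xi_{L((t))}) + u(\xi_s)
\le \ed(\xi_{k(S)}) + u(\xi_s) \, . \qedhere \]
\end{proof}

{\em Proof of Theorem~\ref{thm.spec}:}
Since $\cX$ is locally of finite type, $\xi_K$ descends to an object
$\eta$ over a finitely generated subfield $F \subset K$ with
$\trdeg_k(F) = \ed(\xi_K)$. By Zariski's local uniformization
theorem~\cite{zariski}, $R$ is a filtered union of smooth
$k$-subalgebras. Choose one of them, $B$, large enough that the
following hold: $\xi$ comes from an object $\xi' \in \cX(B)$, the
fraction field $K'$ of $B$ contains $F$, and
$\xi'_{K'} \simeq \eta_{K'}$. Then $\ed(\xi'_{K'}) \le \ed(\xi_K)$. It
remains to apply Proposition~\ref{prop.family} to $\xi'$ and to the point
of $\Spec B$ given by $B \subset R \to L$.
\qed

\smallskip
{\em Proof of Theorem~\ref{thm.gen}:}
By Proposition~\ref{prop.nbhd}, $\xi$ lifts to an $L$-point $v$ of an
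affine scheme $Z$ which is smooth over $\cX$. Since $\cX$ is smooth over
$k$, so is $Z$. Let $S$ be the connected component of $Z$ containing
$v$. The smooth morphism $S \to \cX$ takes the generic point of $S$ to
the generic point of $\cX$. Hence the resulting object of $\cX(k(S))$ has
essential dimension at most $\ged(\cX)$. The theorem now follows from
Proposition~\ref{prop.family}.
\qed

\section{Examples}
\label{sect.examples}

\nsubsection{\bf The bound is attained.}
The following example is a standard illustration of the failure of
genericity; cf.~\cite{brv}. Let $\GL_n$ act on the space $\mathrm{M}_n$
of $n \times n$ matrices by left multiplication, and let
$\cX = [\mathrm{M}_n/\GL_n]$. The invertible matrices form a dense free
orbit, so $\cX$ is amenable and $\ged(\cX) = 0$.

An object of $\cX(L)$ is determined up to isomorphism by the kernel of
the matrix. Let $\xi$ be a matrix of rank $r$ whose kernel is the
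generic point of the Grassmannian. Then $\ed(\xi) = r(n-r)$. The group
$\Aut \xi$ is the pointwise stabilizer of an $r$-dimensional subspace,
which is isomorphic to $\bbG_a^{r(n-r)} \rtimes \GL_{n-r}$. Thus
$\ed(\xi) = \ged(\cX) + u(\xi)$. Taking $r = 1$, we obtain every value of
$u(\xi)$.

\nsubsection{\bf The diagonal must be separated.}
Let $A = (\bbZ/2\bbZ)^r$. Inside the constant group scheme
$A \times \bbA^1$, consider the open subgroup scheme whose fiber is
trivial over $0$ and equal to $A$ elsewhere. The quotient $Q$ is a
non-separated \'etale group scheme over $\bbA^1$. Its classifying stack
$\cX$ is smooth and irreducible, with finite stabilizers. Over
$\bbA^1 \setminus \{ 0 \}$ it is a scheme, so $\ged(\cX) = 1$. Its fiber
over $0$ is $BA$, which has essential dimension $r$. For $r \ge 2$ the
conclusion of Theorem~\ref{thm.gen} therefore fails.

\nsubsection{\bf Singular curves.}
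Fix $g \ge 3$. Consider the stack of proper, geometrically connected,
geometrically reduced, local complete intersection curves of arithmetic
genus $g$. It is smooth and satisfies conditions (a) and (b) of
Theorem~\ref{thm.spec}, and the smooth curves are dense in it. The
generic curve has no non-trivial automorphisms, so the generic essential
dimension is $3g - 3$. Theorem~\ref{thm.gen} gives the following
corollary. For curves with finite automorphism group it was proved
in~\cite{rv}.

\begin{cor} \label{cor.curves}
Every such curve $C$, over any field containing $k$, satisfies
$\ed(C) \le 3g - 3 + \dim R_u(\Aut C)$.
\qed
\end{cor}

This bound is also attained. Let $C$ be obtained from the generic
$m$-pointed curve of genus $g$ by attaching a projective line at each
marked point. Then $\Aut C \simeq (\bbG_a \rtimes \bbG_m)^m$. On the
other hand, $C$ determines the generic point of the moduli space of
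curves with $m$ unordered marked points. Hence $\ed(C) = 3g - 3 + m$.

\nsubsection{\bf Stacks which need not be amenable.}
The moduli stack of smooth Fano varieties has affine diagonal. It is
smooth, since $H^2(Y, T_Y) = 0$ for every smooth Fano variety $Y$ by the
Akizuki--Nakano vanishing theorem. Let $\cX$ be the connected component
containing $Y$. The general member of $\cX$ may have infinitely many
automorphisms, but in all cases Theorem~\ref{thm.gen} gives
\[ \ed(Y) \le \ged(\cX) + \dim R_u(\Aut Y) \, . \]

Finally, let $\cX$ be the stack of representations of a finite quiver
with a fixed dimension vector. It is the quotient of a vector space by a
product of general linear groups. The equality $\ed(\cX) = \ged(\cX)$
can fail for these stacks; see Scavia~\cite{scavia}. The automorphism
group of a representation $M$ is the group of units of $\End(M)$, and
its unipotent radical is $1 + \rad \End(M)$. Theorem~\ref{thm.gen} thus
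bounds the failure of genericity at each object:
\[ \ed(M) \le \ged(\cX) + \dim \rad \End(M) \, . \]

\end{document}
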